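\documentclass{lmcs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\h}{\mathsf{h}}
\newcommand{\hc}{\mathsf{hc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\vpt}{\textsf{VPT}}
\newcommand{\fvpt}{\textsf{fVPT}}
\newcommand{\lcpin}{\textsc{LcpIn}}
\newcommand{\conp}{\textsc{coNPTime}}
\newcommand{\corp}{\textsc{coRP}}

\begin{document}

\title[A Short Proof of the Streamability Theorems]{A Short Proof of the Streamability Theorems for Nested Word Transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{visibly pushdown transducers, streaming, twinning property, free group}

\begin{abstract}
\noindent
We study when a functional visibly pushdown transducer can be evaluated in one pass with a memory bounded in terms of the height of the input (HBM), or of its current height (OBM). Filiot, Gauwin, Reynier and Servais characterized these two classes by twinning properties, placed both decision problems in \conp, and bounded the memory by an exponential and a quadratic function respectively. We give one short, self-contained proof of both theorems. It needs neither word equations nor counter machines. It also places the decision problems in \corp, and lowers the quadratic memory bound to a linear one, which is optimal.
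\end{abstract}

\maketitle

\section*{Introduction}

A \emph{nested word}, such as an XML document or a program trace, has matching call and return symbols~\cite{AM09}. Its \emph{height}, the depth of its nesting, is often far smaller than its length. A streaming program should therefore use an amount of memory that depends on the height alone.

Filiot, Gauwin, Reynier and Servais~\cite{FGRS19} determined when this is possible for a function given by a non-deterministic \emph{visibly pushdown transducer} (\vpt). Their main results are Theorems~4.7 and~5.8 of that paper. By the first, the function is \emph{height bounded memory} (HBM) iff the transducer has the \emph{horizontal twinning property} (HTP), and exponential space is then enough. By the second, it is \emph{online bounded memory} (OBM) iff the transducer has the \emph{matched twinning property} (MTP), and quadratic space is then enough. Both theorems include a \conp{} bound for the decision problem.

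\subsection*{Contributions}
We prove the two theorems together (Theorem~\ref{thm:main}). There are three arguments, and each serves both classes.

First, we view the delay between two outputs as a $2\times2$ integer matrix congruent to the identity modulo~$4$. Transitions act linearly on delays, so each twinning property is a linear identity on a context-free language. It is tested by computing a basis modulo a prime. This gives \corp, and hence \conp.

Second, bounded memory forces the delays obtained by pumping a loop to take finitely many values. Their $j$-th finite differences are then of size $O(2^j)$ and divisible by $4^j$, so they vanish for large $j$. It follows that the delay is constant, which is the twinning property.

Third, we evaluate a transducer by storing a single word: a shortest input with the same effect as the prefix read so far. One pigeonhole argument bounds its length. Under the MTP, the resulting memory is linear in the current height. The same argument gives the bounds stated in~\cite{FGRS19} for the particular algorithm \lcpin{} of that paper (Corollary~\ref{cor:lcpin}).

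\subsection*{Related Work}
Twinning, and the subset construction with delayed outputs, go back to Choffrut~\cite{Cho77}. See~\cite{BC02,BCPS03} for the use of pairs of runs and the removal of loops, and~\cite{DJRV17} for delays with values in a group. The nested word versions appeared in~\cite{FGRS11}. The journal version~\cite{FGRS19} simplified the proofs by means of a theorem of Saarela on word equations~\cite{Saa15}, and we know of no later simplification.

Our algebraic tools are classical. Computing bases over a grammar is the method of~\cite{Sei90,MS04}, and testing a huge integer modulo a random number is that of~\cite{Sch79}. The equivalence of weighted visibly pushdown automata is reduced to arithmetic identity testing in~\cite{KMOWW13}. Closest to our decision procedure is the work of Seidl, Maneth and Kemper~\cite{SMK18}, who combine such tools with a matrix representation of the free group to test equivalence of tree transducers. Our argument by finite differences is an elementary form of Skolem's $p$-adic method~\cite{Sko34}.

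\subsection*{Differences with the original proof}
We keep the definitions of~\cite{FGRS19} and two of its ideas: counting the memory states of an evaluator on pumped inputs, and shortening inputs without changing delays. None of its lemmas is assumed. Lemma~\ref{lem:constant} replaces Saarela's theorem and the case analysis built on it. Lemma~\ref{lem:linear} replaces the two mismatch criteria, the Fine--Wilf theorem, and the emptiness test for reversal-bounded pushdown counter machines. This also repairs a step, since the mismatch criterion for the MTP does not hold as stated (Example~\ref{ex:mismatch}). Finally, Theorem~\ref{thm:main} needs neither the trimming of \vpt{}s, nor Choffrut's theorem, nor a data structure for sets of configurations.

The results we take from elsewhere are Sanov's pair of free matrices, Chebyshev's estimate, primality testing, and the textbook algorithms on pushdown automata.

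\section{Nested Words, Transducers and Delays}\label{sec:prelim}

\subsection*{Nested words}
The finite alphabet $\Sigma$ consists of \emph{calls} $c$, \emph{returns} $r$ and \emph{internal} letters $\iota$. The \emph{well-nested} words are generated by $W\to\epsilon\mid\iota\mid WW\mid cWr$. Deleting a well-nested factor from a well-nested word leaves it well-nested. A prefix $u$ of a well-nested word factors uniquely as
\begin{equation}\label{eq:blocks}
u=x_0c_1x_1\cdots c_mx_m,
\end{equation}
where the $x_i$ are well-nested and the $c_i$ are calls, said to be \emph{pending}. Its \emph{current height} is $\hc(u)=m$, and its \emph{height} $\h(u)$ is the largest current height of a prefix of $u$.

\subsection*{Visibly pushdown transducers}
A \vpt{} $T=(Q,I,F,\Gamma,\delta)$ has finite sets of states, initial states, final states, stack symbols and transitions. A transition changes the state, reads one letter and outputs a word of $\Sigma^*$. It pushes a specified stack symbol if the letter is a call, pops a specified symbol if it is a return, and ignores the stack otherwise. A \emph{configuration} is a pair $(q,\sigma)\in Q\times\Gamma^*$, and $\bot$ is the empty stack. A run is \emph{initial} if it starts in $I\times\{\bot\}$. A configuration is \emph{co-accessible} if some run leads from it to $F\times\{\bot\}$.

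The relation $\inter T$ consists of the input--output pairs of the initial runs that end in $F\times\{\bot\}$. Throughout, $T$ is an \fvpt, meaning that $\inter T$ is a partial function. We let $n=|Q|$, and $M\geq1$ bounds the length of the output of a transition.

A run on a well-nested word $x$ never touches the stack it starts from, and ends with that same stack. The effect of $x$ on configurations is thus given by its \emph{summary}~\cite{AM09}
\[
R(x)=\{(p,q)\mid \text{some run on $x$ leads from $(p,\bot)$ to $(q,\bot)$}\}.
\]
We also need a standard fact on pushdown systems (cf.~\cite{BEM97}).

\begin{lem}\label{lem:coacc}
One can build in polynomial time a finite automaton with state set $Q$ that, started in $q$, accepts the stack $\sigma$ read from the top iff $(q,\sigma)$ is co-accessible.
\end{lem}

\begin{proof}
Put a $\gamma$-transition from $p$ to $q$ if $T$ has a run from $(p,\gamma)$ to $(q,\bot)$, and make $q$ accepting if $(q,\bot)$ is co-accessible. These are emptiness tests for pushdown automata. For correctness, cut a run from $(q,\sigma)$ at the moments when the symbols of $\sigma$ are popped, and conversely concatenate such pieces.
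\end{proof}

\subsection*{Delays as matrices}
The \emph{delay} of $v,w\in\Sigma^*$ is the element $\Delta(v,w)=v^{-1}w$ of the free group over $\Sigma$. Its reduced form is $\bar v^{-1}\bar w$, where $\bar v$ and $\bar w$ are what remains of $v$ and $w$ after their longest common prefix. It therefore carries exactly the information of the pair $(\bar v,\bar w)$, which is the delay of~\cite{FGRS19}. We have
\begin{equation}\label{eq:delay}
\Delta(vv',ww')=v'^{-1}\,\Delta(v,w)\,w'.
\end{equation}

By Sanov's theorem~\cite{San47}, the matrices
$A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a free group. (This is the ping-pong argument: non-zero powers of $A$ send the vectors $(x,y)$ with $|x|<|y|$ to vectors with $|x|>|y|$, and those of $B$ do the reverse.) Send the $j$-th letter of $\Sigma$ to $A^jB^2A^{-j}$. In the image of a non-empty reduced word no power of $B$ cancels, so this embeds the free group over $\Sigma$ in $\mathrm{SL}_2(\mathbb Z)$. We identify words and delays with their matrices. Since $B^2\equiv\Id\pmod 4$, \emph{all these matrices are congruent to $\Id$ modulo $4$}.

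\subsection*{Turing transducers}
A \emph{Turing transducer} is a deterministic Turing machine with a one-way input tape, a one-way write-only output tape and a working tape. It computes $f$ if it accepts each word $u$ of the domain of $f$ with output $f(u)$, and rejects all other words. Its \emph{space} is the length of the part of the working tape in use. Constants in space bounds may depend on $T$.

\section{Online Evaluation by Shortest Representatives}\label{sec:algo}

In this section we give an evaluation algorithm that is correct for every \fvpt.

\subsection{Residual outputs}
Let $C(u)$ be the set of co-accessible configurations reached by the initial runs on $u$, and call $u$ \emph{viable} if $C(u)\neq\emptyset$. All initial runs on $u$ that end in a given $\kappa\in C(u)$ have the same output $v_\kappa$, because they have a common accepting continuation and $T$ is functional. For viable $u$, let $\ell(u)$ be the longest common prefix of the words $v_\kappa$, write $v_\kappa=\ell(u)\rho_\kappa$, and call $\rho_\kappa$ a \emph{residual}. We define
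\[
S(u)=\{(\kappa,\rho_\kappa)\mid\kappa\in C(u)\},\qquad
\rep(u)=\min\{|z|\mid z\text{ is viable and }S(z)=S(u)\}.
\]

\begin{lem}\label{lem:state}
Let $u$ be viable and $a\in\Sigma$.
\begin{enumerate}
\item $S(u)$ and $a$ determine whether $ua$ is viable. If it is, they determine $S(ua)$ and the word $\ell(u)^{-1}\ell(ua)$.
\item Each residual $\rho_\kappa$ is the longest word $\bar v$ occurring in a reduced form $\Delta(v_\kappa,v_{\kappa'})=\bar v^{-1}\bar w$ with $\kappa'\in C(u)$. Hence $C(u)$ and these delays determine $S(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend the pairs of $S(u)$ by all transitions on $a$ that lead to a co-accessible configuration, appending the outputs to the residuals. Predecessors of co-accessible configurations are co-accessible, so this yields all of $C(ua)$. The longest common prefix of the resulting words is $\ell(u)^{-1}\ell(ua)$, and removing it gives $S(ua)$.

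(2) Among the longest common prefixes of $v_\kappa$ with the words $v_{\kappa'}$, the shortest is $\ell(u)$.
\end{proof}

\subsection{The algorithm}
The set $S(u)$ may be very large. In the spirit of the Myhill--Nerode construction, Algorithm~\ref{algo} stores only a shortest word that produces it.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $z\gets\epsilon$; reject if $z$ is not viable
\For{each input letter $a$}
  \State reject if $za$ is not viable
  \State \textbf{output} $\ell(z)^{-1}\ell(za)$
  \State $z\gets$ the first viable $y$, in length-lexicographic order, with $S(y)=S(za)$\label{line:search}
\EndFor
\If{$S(z)$ contains some $((q,\bot),\rho)$ with $q\in F$}
  \State \textbf{output} $\rho$ and accept
\Else
  \State reject
\EndIf
\end{algorithmic}
\caption{Evaluation by shortest representatives.}\label{algo}
\end{algorithm}

\begin{prop}\label{prop:algo}
Algorithm~\ref{algo} computes $\inter T$. After a viable prefix $u$, it stores a word of length $\rep(u)$, and it processes the next letter, or the end of the input, in space $O(\rep(u)+1)$.
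\end{prop}

\begin{proof}
By induction and Lemma~\ref{lem:state}(1), after a viable prefix $u$ we have $S(z)=S(u)$ and the output so far is $\ell(u)$. This gives correctness, and $|z|=\rep(u)$.

The search in line~\ref{line:search} stops at $za$ at the latest, so every word $y$ considered has length at most $|z|+1$. An initial run on $y$, with its stack and output, fits in space $O(|z|+1)$. Within that space we can enumerate these runs one at a time and test co-accessibility by Lemma~\ref{lem:coacc}. One enumeration decides viability and computes $\ell(y)$. Two nested enumerations then test each inclusion between $S(y)$ and $S(za)$.
\end{proof}

\section{Height Bounded and Online Bounded Memory Evaluation}

We now define the two memory requirements and the two twinning properties, decide the latter, and show that they characterize the former.

\subsection{HBM and OBM transductions}

\begin{defi}
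A partial function is \emph{HBM} if, for some $\lambda:\mathbb N\to\mathbb N$, a Turing transducer computes it in space at most $\lambda(\h(u))$ on input $u$. It is \emph{OBM} if, for some $\lambda$, a Turing transducer computes it using space at most $\lambda(\hc(u))$ whenever the prefix read so far is $u$.
\end{defi}

Heights are defined only for prefixes of well-nested words. Other inputs play no role, since Algorithm~\ref{algo} rejects at the first unmatched return at the latest.

\subsection{Twinning properties}

\begin{defi}
A \emph{pattern} is a pair of runs on a word $u_1u_2u_3u_4$, with $u_3$ and $u_2u_4$ well-nested, each of the form
\[
(i,\bot)\xrightarrow{u_1}(p,\sigma)\xrightarrow{u_2}(p,\sigma\sigma')
\xrightarrow{u_3}(q,\sigma\sigma')\xrightarrow{u_4}(q,\sigma)
\]
with $i\in I$ and $(q,\sigma)$ co-accessible. States and stacks may differ between the two runs. Let $v_j$ and $w_j$ be their outputs on $u_j$. The pattern is \emph{horizontal} if $u_3=u_4=\epsilon$, and it is \emph{stable} if
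\[
\Delta(v_1v_2v_3v_4,\,w_1w_2w_3w_4)=\Delta(v_1v_3,\,w_1w_3).
\]
$T$ satisfies the \emph{MTP} if all its patterns are stable, and the \emph{HTP} if all its horizontal patterns are stable.
\end{defi}

\begin{exa}\label{ex:mismatch}
Let $a,b,\$$ be internal letters, and consider the function $c^k\$r^kx\mapsto a^kx$ for $x\in\{a,b\}$. A \vpt{} for it outputs $a$ on each $c$. On $\$$ it guesses $x$, outputs it and moves to a state $q_x$. There it reads the returns silently, and it moves to the final state on $x$. The delay between two initial runs on the same word depends only on their last states, so the MTP holds.

Now take the pattern with $(u_1,u_2,u_3,u_4)=(\epsilon,c,\$,r)$ and different guesses. It has $|v_2v_4|=|w_2w_4|=1$, and a mismatch between $v_1v_3=a$ and $w_1w_3=b$. The criterion of~\cite[Lemma~5.6]{FGRS19} would count this as a violation of the MTP. We shall test stability directly instead.
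\end{exa}

\subsection{Deciding HTP and MTP}

A problem is in \corp{} if a randomized polynomial-time algorithm always accepts its positive instances, and rejects each negative one with probability at least $1/2$. A rejecting computation is a certificate, so such a problem is in \conp. The next lemma is known in substance~\cite{Sei90,MS04,KMOWW13,SMK18}, and we include its proof.

\begin{lem}\label{lem:linear}
The following problem is in \corp. Given a context-free grammar $G$, a morphism $\mu$ from terminal words to $d\times d$ integer matrices, and a linear map $\varphi$ on these matrices with integer coefficients, is $\varphi(\mu(x))=0$ for all $x\in L(G)$?
\end{lem}

\begin{proof}
We may assume that $G$ has $N$ non-terminals and rules of the forms $X\to\epsilon$, $X\to b$ and $X\to YZ$. Fix a field, and give each non-terminal a list of words, initially empty. A rule for $X$ \emph{offers} respectively $\epsilon$, $b$, or the words $yz$ with $y$ and $z$ in the lists of $Y$ and $Z$. As long as some word offered to some $X$ has its matrix outside the span of the matrices in the list of $X$, add it to that list. There are at most $d^2N$ additions. At the end, by induction on derivations and bilinearity of the matrix product, the list of $X$ spans the matrices of all words derived from $X$. So it suffices to test $\varphi$ on the list of the start symbol.

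Over $\mathbb Z/p\mathbb Z$ with $p$ prime, and keeping only the matrices, this decides whether the identity holds modulo $p$, in time polynomial in the instance and in $\log p$. A true identity passes this test for every $p$.

Over $\mathbb Q$, the procedure shows that a false identity has a counterexample $x$ with $|x|\leq2^{d^2N}$, since an addition at most doubles the largest length. Some coordinate $e\neq0$ of $\varphi(\mu(x))$ then has at most $2^t$ bits, where $t$ is a fixed polynomial in the size of the instance. Thus $e$ has at most $2^t$ prime divisors. By Chebyshev's estimate there are $\Omega(4^t/t)$ primes below $4^t$. Taking $t$ large enough, $O(t)$ random integers below $4^t$ therefore include a prime not dividing $e$ with probability at least $1/2$. We draw these integers, recognize the primes in polynomial time~\cite{AKS04}, and run the test modulo each of them.
\end{proof}

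\begin{prop}\label{prop:decide}
The HTP and the MTP are decidable in \corp.
\end{prop}

\begin{proof}
Encode a pattern as its sequence of pairs of transitions, each tagged with the index $j$ of the factor $u_j$ being read. A pushdown automaton of polynomial size recognizes these encodings. It simulates both runs with a stack of pairs, and remembers states to check that both runs loop on $u_2$ and on $u_4$. It checks with two stack markers that $u_3$ and $u_2u_3u_4$ are well-nested. At the end it pops its stack, running two copies of the automaton of Lemma~\ref{lem:coacc}. For the HTP, we forbid the tags $3$ and $4$. Convert this automaton into a grammar $G$, in polynomial time.

Let a pair of transitions with outputs $(v,w)$ and tag $j$ act on pairs of $2\times2$ matrices by
\[
(X,Y)\longmapsto
\begin{cases}
(v^{-1}Xw,\ v^{-1}Yw)&\text{if }j\in\{1,3\},\\
(v^{-1}Xw,\ Y)&\text{if }j\in\{2,4\}.
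\end{cases}
\]
These are linear maps of $\mathbb Z^8$ whose coefficients have polynomially many bits. Acting on row vectors, they define a morphism $\mu$. By~\eqref{eq:delay}, a pattern sends $(\Id,\Id)$ to
\[
\bigl(\Delta(v_1v_2v_3v_4,w_1w_2w_3w_4),\ \Delta(v_1v_3,w_1w_3)\bigr).
\]
The difference of these two components is a linear function $\varphi$ of the matrix of the pattern, and it is zero iff the pattern is stable. Apply Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Deciding HBM and OBM}

\begin{thm}\label{thm:main}
Let $T$ be an \fvpt.
\begin{enumerate}
\item $\inter T$ is HBM iff $T$ satisfies the HTP. In that case Algorithm~\ref{algo} uses space $2^{O(\h(u)+1)}$ on input $u$.
\item $\inter T$ is OBM iff $T$ satisfies the MTP. In that case Algorithm~\ref{algo} uses space $O(\hc(u)+1)$ when the prefix read so far is $u$.
\end{enumerate}
Both conditions are decidable in \corp, and hence in \conp.
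\end{thm}

\begin{proof}
Proposition~\ref{prop:necessary} below shows that the twinning properties are necessary. Conversely, under these properties Proposition~\ref{prop:sufficient} below bounds $\rep(u)$, and Proposition~\ref{prop:algo} turns this into the stated space bounds. Here we use that one letter changes $\hc$ by at most one, and that the algorithm halts as soon as the prefix is not viable. The last claim is then Proposition~\ref{prop:decide}.
\end{proof}

Necessity rests on the following property of free groups.

\begin{lem}\label{lem:constant}
Let $D(k)=\alpha_0\beta_1^k\alpha_1\cdots\beta_m^k\alpha_m$ for $k\in\mathbb N$, where the $\alpha_i$ and $\beta_i$ lie in the free group over $\Sigma$. If $D$ takes finitely many values, then it is constant.
\end{lem}

\begin{proof}
For a sequence $f$ of matrices, let $\partial f(k)=f(k+1)-f(k)$. Let $E$ be the additive group generated by the sequences $k\mapsto X_0\beta_1^kX_1\cdots\beta_m^kX_m$, where the $X_i$ range over all $2\times2$ integer matrices. We have $\beta_i=\Id+4N_i$ for integer matrices $N_i$. Substituting $\beta_i^{k+1}=\beta_i^k+4\beta_i^kN_i$ and expanding shows that $\partial E\subseteq4E$. As $D\in E$, all entries of $\partial^jD$ are divisible by $4^j$.

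On the other hand, the entries of $D$ are bounded in absolute value by some $H$, so those of $\partial^jD$ are bounded by $2^jH$. Hence $\partial^jD=0$ once $2^j>H$. The entries of $D(k)$ are therefore polynomials in $k$, and bounded polynomials are constant.
\end{proof}

\begin{prop}\label{prop:necessary}
If $\inter T$ is OBM, then $T$ satisfies the MTP. If $\inter T$ is HBM, then $T$ satisfies the HTP.
\end{prop}

\begin{proof}
Fix a Turing transducer with the given memory bound, and a pattern, horizontal in the HBM case. Complete its two runs to accepting runs, reading $y$ and $y'$ and producing $v_5$ and $w_5$ respectively. For $k\geq0$ put
\[
U_k=u_1u_2^ku_3u_4^k,\qquad V_k=v_1v_2^kv_3v_4^k,\qquad W_k=w_1w_2^kw_3w_4^k.
\]
Pumping the runs gives $\inter T(U_ky)=V_kv_5$ and $\inter T(U_ky')=W_kw_5$.

Consider the machine when it is about to read past $U_k$, or when it halts if that happens earlier. Let $O_k$ be its output so far, and let its \emph{snapshot} consist of its state, working tape and working head position. Only finitely many snapshots occur. In the OBM case this is because $\hc(U_k)$ is constant, and in the HBM case because $\h(U_ky)$ is bounded. The snapshot determines the further outputs $s_k$ and $s'_k$ of the machine on $y$ and $y'$. From $V_kv_5=O_ks_k$ and $W_kw_5=O_ks'_k$ we get
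\[
V_k^{-1}W_k=v_5\,s_k^{-1}s'_k\,w_5^{-1}.
\]
So $V_k^{-1}W_k$ takes finitely many values, and it is constant by Lemma~\ref{lem:constant}. Comparing $k=0$ and $k=1$ shows that the pattern is stable.
\end{proof}

We turn to sufficiency. The \emph{positions} of a word $u$ are $0,\dots,|u|$, position $s$ lying after the first $s$ letters. An interval $[s,t]$ with $s\leq t$ is \emph{well-nested} if the factor between $s$ and $t$ is. A \emph{chain} is a set of well-nested intervals that is totally ordered by inclusion. It is \emph{horizontal} if its members have the same right end. We first observe that long words have large chains.

\begin{lem}\label{lem:count}
Let $u$ be a prefix of a well-nested word, and $K\geq1$.
\begin{enumerate}
\item If every chain of $u$ has at most $K$ members, then $|u|\leq(\hc(u)+1)\,2^K$.
\item If every horizontal chain of $u$ has at most $K$ members, then $|u|\leq(\h(u)+1)\,K^{\h(u)+1}$.
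\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-empty well-nested word $x$ is an internal letter, or of the form $cyr$ with $y$ well-nested, or a product of two shorter well-nested words. In each case it has a shorter well-nested factor $y$ with $|x|+2\leq2(|y|+2)$. Iterating from a block $x_i$ of~\eqref{eq:blocks} produces a chain, so it reaches $\epsilon$ within $K-1$ steps. Hence $|x_i|+2\leq2^K$, and we sum over the blocks.

(2) Group the positions according to their last pending call, those of current height $0$ forming one group. The intervals from the positions of a group to its last position form a horizontal chain, so a group has at most $K$ positions. A group at current height $j+1$ is determined by the position just before its call, which has current height $j$. By induction, at most $K^{j+1}$ positions have current height $j$, and we sum over $j\leq\h(u)$.
\end{proof}

\begin{prop}\label{prop:sufficient}
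Let $K=(2n^2)^{n^2}$ and let $u$ be viable. The MTP implies $\rep(u)\leq(\hc(u)+1)\,2^K$, and the HTP implies $\rep(u)\leq(\h(u)+1)\,K^{\h(u)+1}$.
\end{prop}

\begin{proof}
Suppose that $u$ has a chain with more than $K$ members, horizontal if only the HTP is assumed. We find a shorter word $u'$ with $S(u')=S(u)$, $\hc(u')=\hc(u)$ and $\h(u')\leq\h(u)$. Repeating this as long as possible and applying Lemma~\ref{lem:count} proves the proposition.

Let $x$ be the factor on the largest interval of the chain. For each $(p,q)\in R(x)$, select one run on $x$ from $(p,\bot)$ to $(q,\bot)$. Colour each interval of the chain by the summary of its factor, together with the states of all the selected runs at its two ends. There are at most $2^{n^2}(n^2)^{n^2}=K$ colours, so two intervals have the same colour. Write $u=u_1u_2u_3u_4u_5$, where these intervals carry $u_2u_3u_4$ and $u_3$, and let $u'=u_1u_3u_5$. As $u_2u_4$ is non-empty and well-nested, $u'$ is shorter than $u$ and its heights are as required. As $R(u_2u_3u_4)=R(u_3)$, we have $C(u')=C(u)$.

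For each $\kappa\in C(u)$, take an initial run on $u$ that ends in $\kappa$, and replace its part on $x$ by the selected run with the same end states. By the choice of colours, the resulting run has the same state at both ends of $u_2$, and the same state at both ends of $u_4$. Removing these two parts gives an initial run on $u'$ that ends in $\kappa$. Let $v_\kappa$ and $v'_\kappa$ be the outputs before and after the removal.

Any two of the runs just chosen on $u$ form a pattern on $u_1u_2u_3u_4$. If the chain is horizontal, then $u_4=\epsilon$ and they form a horizontal pattern on $u_1u_2$. In both cases, stability and~\eqref{eq:delay} give
\[
\Delta(v_\kappa,v_{\kappa'})=\Delta(v'_\kappa,v'_{\kappa'})\qquad\text{for all }\kappa,\kappa'\in C(u).
\]
Hence $S(u')=S(u)$ by Lemma~\ref{lem:state}(2).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{exa}[The linear bound is tight]
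A deterministic \vpt{} with empty outputs accepts the words $c_{i_1}\cdots c_{i_m}r_{i_m}\cdots r_{i_1}$ with $i_1,\dots,i_m\in\{0,1\}$, and it satisfies the MTP. Any Turing transducer for it has distinct snapshots after the $2^m$ words made of $m$ calls. It thus uses space $\Omega(m)$ after one of them.
\end{exa}

\subsection{Bounds for the algorithm \lcpin}

The space bounds of~\cite{FGRS19} are stated for an algorithm \lcpin, which we recall in order to recover them. It first replaces $T$ by an equivalent \emph{reduced} \vpt~\cite{CRT15}, in which all reachable configurations are co-accessible. By Theorem~\ref{thm:main} this preserves both twinning properties, so we assume that $T$ is reduced.

\lcpin{} stores an acyclic graph with a root and $\hc(u)+1$ layers. The nodes of a layer are pairs of a state and a stack symbol (or $\bot$), and edges join consecutive layers and carry words. A branch spells a configuration and the part of its output not yet written. On a call, the algorithm adds a layer according to the transitions of $T$. On a return it contracts the last two layers accordingly, and it treats an internal letter as a call followed by a return. It deletes the nodes that no longer lead to the last layer. Then, from the leaves upwards, it moves the longest common prefix of the outgoing labels of each node to the ends of the incoming labels, or to the output in the case of the root.

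\begin{cor}\label{cor:lcpin}
Let $T$ be a reduced \fvpt{} with $n$ states. After a viable prefix $u$, \lcpin{} uses space $O((\hc(u)+1)^2)$ if the MTP holds, and space $O((\h(u)+1)^2\,n^{2(\h(u)+1)})$ if the HTP holds.
\end{cor}

\begin{proof}
Once an inner node has been processed, the words spelled from it to the leaves have no non-empty common prefix. Indeed, either two outgoing labels start with different letters, or one is empty and induction applies to its target. So the branches spell exactly $S(u)$, and every label is a factor of a residual. Parallel edges have equal labels, as each $\rho_\kappa$ is unique. The graph therefore stores $O(\hc(u)+1)$ factors of residuals, and it remains to bound their length.

Every residual has length at most $M\cdot\rep(u)$. With Proposition~\ref{prop:sufficient}, this gives the quadratic bound under the MTP and an exponential bound under the HTP.

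For the stated exponential, Lemma~\ref{lem:state}(2) lets us consider only two runs at a time. If a horizontal chain has more than $n^2$ members, two of its left ends carry the same pair of states. By the HTP and~\eqref{eq:delay}, deleting the factor between them from both runs preserves their delay. Repeating this and applying Lemma~\ref{lem:count}(2) with $K=n^2$ bounds every residual by $M(\h(u)+1)\,n^{2(\h(u)+1)}$.
\end{proof}

\section{Conclusion and Remarks}

The characterizations of HBM and OBM follow from two observations. Delays are integer matrices congruent to the identity modulo $4$, which makes the twinning properties both necessary and decidable. A large chain of well-nested intervals lets one shorten the input, which makes them sufficient. In particular, if an \fvpt{} can be evaluated with memory bounded by any function of the current height, then a linear function is enough.

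\subsection*{Further Directions}
Algorithm~\ref{algo} saves space by exhaustive search. Its time per letter may be exponential in its space, and our constants are large, so it is not a practical substitute for \lcpin. It would be interesting to combine the linear space bound with the efficient updates of that algorithm.

\end{document}
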